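\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\be}{{\boldsymbol{e}}}
\DeclareMathOperator{\SSYT}{SSYT}

\title[A Short Proof of the Schur MSW Formula]
{A Short Proof of the Maesaka--Seki--Watanabe Formula for Schur Multiple Harmonic Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maesaka, Seki and Watanabe showed that every multiple harmonic sum equals a discrete
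iterated integral, and Yamamoto extended this to Schur multiple harmonic sums with
diagonally constant indices. We give a short, self-contained proof of Yamamoto's theorem
without connected sums. The case of one column follows from a single commutation relation
between non-commutative power series. For a general shape, a shift of the variables turns the
discrete integral into a sum over ordinary semi-standard tableaux, and the two sides become
the same Jacobi--Trudi determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a positive integer and let $\bk=(k_1,\ldots,k_r)$ be an \emph{index}, that is,
a tuple of positive integers. We attach to them the \emph{multiple harmonic sum}
\[\zeta_{<N}(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r<N}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\]
and the \emph{$\flat$-sum}
\begin{equation}\label{eq:flat}
\zeta^\flat_{<N}(\bk)\coloneqq
\sum_{\substack{0<n_{i1}\le\cdots\le n_{ik_i}<N\;(1\le i\le r)\\
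n_{ik_i}<n_{(i+1)1}\;(1\le i<r)}}
\prod_{i=1}^r\frac{1}{(N-n_{i1})n_{i2}\cdots n_{ik_i}}.
\end{equation}
Both are $1$ if $r=0$. When $k_r\ge2$, the first is a partial sum of the series for a
multiple zeta value, and the second is a Riemann sum for its iterated integral.
The \emph{MSW formula} of Maesaka, Seki and Watanabe says that they agree exactly.

\begin{thm}[{\cite[Theorem 1.3]{MSW}}]\label{thm:MSW}
The equality $\zeta_{<N}(\bk)=\zeta^\flat_{<N}(\bk)$ holds for all indices $\bk$ and all $N\ge1$.
\end{thm}

The proof in \cite{MSW} uses connected sums, with a ratio of binomial coefficients as the
connector; Bachmann \cite[Theorem 4.11]{B} presents it through generating series.
Hirose, Matsusaka and Seki \cite{HMS} gave another proof, by difference equations in
auxiliary parameters.

Yamamoto \cite[Theorem 3.6]{Y} extended the formula to diagonally constant indices on skew
Young diagrams, thereby discretizing an integral of Hirose--Murahara--Onozuka \cite{HMO}.
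His connector is a determinant of binomial ratios. He proves two transport identities for it,
each divided into cases according to the position of neighbouring diagonals.
Tsuruta \cite{T} obtained a $q$-analogue of the theorem. Fan, Lin and Yu \cite{FLY} obtained a
cyclic analogue by transfer matrices, with Yamamoto's transport identities as input.

The aim of this article is to give a simpler proof of Yamamoto's theorem, which is
Theorem \ref{thm:Schur} below. We need no connector, connected sum or transport identity.
Everything we use is proved here, including Theorem \ref{thm:MSW}.

In \S2, we prove Theorem \ref{thm:MSW} by induction on $N$. Both generating series are finite
products, and the induction step consists of moving one factor from the right of a product to
the left. Differences in $N$ of discrete iterated integrals were used earlier, to find relations
among multiple zeta values, by Hirose--Maesaka--Seki--Watanabe \cite{HMSW}.

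In \S3, we observe that the $\flat$-sum of any shape is a sum over the semi-standard tableaux
on a stretched diagram. The dual Jacobi--Trudi formula then applies to both sides and reduces
the theorem to one column. That formula is known for weights depending on the diagonal: it
belongs to Macdonald's ninth variation of Schur functions \cite{M,NNSY}, and it was applied to
Schur multiple zeta values in \cite{NPY,BC}. We include the standard inductive proof.
Two earlier arguments are close to our reduction. Yamamoto \cite[\S2]{Y} reduces one row to one
column by antipode identities. Fan, Lin and Yu \cite{FLY} expand cyclic sums into Schur sums by
lattice paths, and note that their expansion also holds for $\flat$-sums.

\subsection*{Notation}
We write $[1,n]$ for $\{1,\ldots,n\}$. For a tuple $\bn=(n_j)_j$ of integers and $d\in\Z$, we put
$\bn+d\coloneqq(n_j+d)_j$, $d-\bn\coloneqq(d-n_j)_j$ and $\Pi(\bn)\coloneqq\prod_jn_j$.
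Empty products are $1$. Non-commuting factors under a product sign are arranged from left to
right as the running variable increases.

\section{MSW formula for multiple harmonic sums}

In the ring $R=\Q\langle\langle x,y\rangle\rangle$ of formal power series in two non-commuting
variables, consider
\[A_N\coloneqq\prod_{m=1}^{N-1}\Bigl(1+\sum_{k\ge1}\frac{yx^{k-1}}{m^k}\Bigr),\qquad
B_N\coloneqq\prod_{n=1}^{N-1}\biggl(\Bigl(1+\frac{y}{N-n}\Bigr)\sum_{h\ge0}\frac{x^h}{n^h}\biggr).\]
The word $yx^{k_1-1}\cdots yx^{k_r-1}$ has coefficient $\zeta_{<N}(\bk)$ in $A_N$.
To find its coefficient in $B_N$, label each letter by the number $n$ of the factor that supplies it.
A factor supplies either $x^h$ or $yx^h$. So the possible labellings are those which increase
weakly along the word, and strictly on passing to a letter $y$. A letter $y$ with label $n$
contributes $1/(N-n)$, and a letter $x$ contributes $1/n$.
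Hence the coefficient is $\zeta^\flat_{<N}(\bk)$.

\begin{proof}[Proof of Theorem \ref{thm:MSW}]
The above word does not begin with $x$, so it suffices to show that $A_N\equiv B_N$ modulo the
right ideal $xR$. We use induction on $N$, starting from $A_1=B_1=1$.

Put $u_n\coloneqq n+y$, $v_n\coloneqq(n-x)^{-1}$ and $z\coloneqq N-x+y$. Then
\[A_{N+1}=A_N(1+yv_N)=A_N\,z\,v_N,\qquad
B_N=(u_{N-1}v_1)(u_{N-2}v_2)\cdots(u_1v_{N-1}),\]
the latter because $\prod_{n=1}^{N-1}n/(N-n)=1$. Since $z=u_{N-n}+v_n^{-1}$, we have
\[(u_{N-n}v_n)\,z=u_{N-n}v_nu_{N-n}+u_{N-n}=z\,(v_nu_{N-n})\qquad(0<n<N).\]
This lets us move $z$ through $B_N$. Using $A_N\equiv B_N$ and $z\equiv u_N$, we get
\begin{align*}
A_{N+1}\equiv B_N\,z\,v_N
&=z\,(v_1u_{N-1})(v_2u_{N-2})\cdots(v_{N-1}u_1)\,v_N\\
&\equiv(u_Nv_1)(u_{N-1}v_2)\cdots(u_1v_N)=B_{N+1}.\qedhere
\end{align*}
\end{proof}

\section{Schur multiple harmonic sums}

For $\ba,\bb\in\Z^s$ with $a_j\le b_j$ for all $j$, put
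\[D(\ba,\bb)\coloneqq\{(i,j)\in\Z\times[1,s]\mid a_j<i-j\le b_j\},\]
where $(i,j)$ is the box in row $i$ and column $j$. Every skew Young diagram $D=\lambda/\mu$ has
this form with $\ba$ and $\bb$ \emph{strictly decreasing}: take $a_j=\mu'_j-j$ and
$b_j=\lambda'_j-j$, where the prime denotes the conjugate partition.

A filling $(m_{ij})$ of $D=D(\ba,\bb)$ is a \emph{semi-standard tableau} if $m_{ij}<m_{(i+1)j}$ and
$m_{ij}\le m_{i(j+1)}$ whenever the boxes involved lie in $D$. Let $\SSYT_{<N}(D)$ be the set of
those with entries in $[1,N-1]$. The \emph{Schur multiple harmonic sum} \cite{NPY} of a family
$\bk=(k_{ij})_{(i,j)\in D}$ of positive integers is
\[\zeta_{<N}(\bk)\coloneqq\sum_{(m_{ij})\in\SSYT_{<N}(D)}\ \prod_{(i,j)\in D}\frac1{m_{ij}^{k_{ij}}}.\]
From now on, $\bk$ is \emph{diagonally constant}, meaning that $k_{ij}=k_{i-j}$ for a sequence
$(k_p)_{p\in\Z}$. The diagonal $i-j=p$ of $D$ meets the columns in
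\[J_p\coloneqq\{j\in[1,s]\mid a_j<p\le b_j\},\]
and we take $k_p=1$ when $J_p$ is empty.

For two tuples $\bm=(m_j)$ and $\bn=(n_j)$ of integers, indexed by subsets of $[1,s]$, write
\begin{align*}
\bm\vartriangleleft\bn&\quad\text{if}\quad m_j<n_j\ \text{ and }\ n_{j-1}\le m_j,\\
\bm\trianglelefteq\bn&\quad\text{if}\quad m_j\le n_j\ \text{ and }\ n_{j-1}<m_j,
\end{align*}
each inequality being required for all $j$ for which its two sides are defined.
Thus a filling of $D$ is semi-standard exactly when its diagonals
$\bm_p=(m_{(j+p)j})_{j\in J_p}$ satisfy $\bm_p\vartriangleleft\bm_{p+1}$ for all $p$.
Adding the same integer to both tuples does not affect either relation. Since the entries are
integers, we also have (cf.\ \cite[Remark 3.3]{Y})
\begin{equation}\label{eq:shift}
\bm\trianglelefteq\bn\iff\bm\vartriangleleft\bn+1.
\end{equation}

\begin{defn}[{\cite[Definition 3.5]{Y}}]\label{def:flat}
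The $\flat$-sum of $\bk$ is
\[\zeta^\flat_{<N}(\bk)\coloneqq\sum\ \prod_{p\in\Z}
\frac{1}{\Pi(N-\bn_p^{(1)})\,\Pi(\bn_p^{(2)})\cdots\Pi(\bn_p^{(k_p)})},\]
summed over the tuples $\bn_p^{(l)}\in[1,N-1]^{J_p}$ ($p\in\Z$, $1\le l\le k_p$) such that
\begin{equation}\label{eq:chain}
\bn_p^{(1)}\trianglelefteq\cdots\trianglelefteq\bn_p^{(k_p)}\vartriangleleft\bn_{p+1}^{(1)}
\qquad\text{for all }p.
\end{equation}
An empty diagonal contributes the factor $1$ and imposes no condition.
\end{defn}

We can now state Yamamoto's theorem.

\begin{thm}[{\cite[Theorem 3.6]{Y}}]\label{thm:Schur}
Let $\bk$ be a diagonally constant index on a skew Young diagram, and let $N\ge1$. Then
\[\zeta_{<N}(\bk)=\zeta^\flat_{<N}(\bk).\]
\end{thm}

\begin{rem}
The diagram need not be connected. One column gives Theorem \ref{thm:MSW}, and one row gives the
formula for multiple star harmonic sums \cite[Theorem 2.1]{Y}.
\end{rem}

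The idea of the proof is to replace every $\trianglelefteq$ in \eqref{eq:chain} by
$\vartriangleleft$, using \eqref{eq:shift}.

\begin{ex}
On the $2\times2$ square with $(k_{-1},k_0,k_1)=(1,2,1)$, we have
\[\zeta^\flat_{<N}(\bk)=
\sum_{\substack{n_2\le n_1<n_3\\ n_2\le n_4<n_3\le n_5\\ n_4<n_6\le n_5}}
\frac1{(N-n_1)\cdot(N-n_2)(N-n_3)\,n_4n_5\cdot(N-n_6)},\]
with all variables in $[1,N-1]$. The seven inequalities say precisely that
\[\begin{array}{|c|c|}\hline
n_2&n_1\\ \hline n_4+1&n_3\\ \hline n_6+1&n_5+1\\ \hline
\end{array}\]
is semi-standard. The weight of a box depends only on its entry and its diagonal.
\end{ex}

We therefore allow arbitrary weights $w_t(m)\in\Q$, for $t\in\Z$ and $m\ge1$.
For $M\ge1$ and strictly decreasing $\ba,\bb\in\Z^s$, set
\[S_M(\ba,\bb)\coloneqq\sum_{(m_{ij})\in\SSYT_{<M}(D(\ba,\bb))}\
\prod_{(i,j)\in D(\ba,\bb)}w_{i-j}(m_{ij})\]
if $a_j\le b_j$ for all $j$, and $S_M(\ba,\bb)\coloneqq0$ otherwise.
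For $s=1$, this is a sum $S_M(a,b)$ over the fillings of one column.

\begin{lem}[Dual Jacobi--Trudi formula]\label{lem:JT}
For any weights, we have
\[S_M(\ba,\bb)=\det\bigl(S_M(a_i,b_j)\bigr)_{1\le i,j\le s}.\]
\end{lem}

\begin{proof}
For $M=1$ the matrix is $(\delta_{a_i,b_j})$, so both sides are $1$ if $\ba=\bb$ and $0$ otherwise.
It remains to show that both sides satisfy the recurrence
\begin{equation}\label{eq:rec}
S_{M+1}(\ba,\bb)=
\sum_{\substack{\be\in\{0,1\}^s\\ \bb-\be\text{ strictly decreasing}}}
S_M(\ba,\bb-\be)\prod_{j:\,e_j=1}w_{b_j}(M).
\end{equation}

For the tableau sum we may assume $a_j\le b_j$ for all $j$, as otherwise every term vanishes.
In a tableau with entries at most $M$, the entry $M$ occurs only at the bottom of a column.
Put $e_j=1$ if column $j$ contains $M$, and $e_j=0$ if not. The other entries form an element of
$\SSYT_{<M}(D(\ba,\bb-\be))$. The only further condition is that the right neighbour of an
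entry $M$, if there is one, is again $M$. The bottom box of column $j$ has a right neighbour
exactly when $j<s$ and $b_{j+1}=b_j-1$, and this neighbour is the bottom box of column $j+1$.
So the condition excludes $(e_j,e_{j+1})=(1,0)$ for such $j$, which amounts to $\bb-\be$ being
strictly decreasing. This proves \eqref{eq:rec}.

In particular, $S_{M+1}(a,b)=S_M(a,b)+w_b(M)S_M(a,b-1)$. Expanding the determinant by linearity
in each column gives a sum as in \eqref{eq:rec}, but over all $\be\in\{0,1\}^s$.
If $\bb-\be$ is not strictly decreasing, two of its components are equal, and the corresponding
determinant vanishes. Thus the determinant satisfies \eqref{eq:rec} too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Schur}]
Write the diagram as $D(\ba,\bb)$ with $\ba,\bb$ strictly decreasing.
Lemma \ref{lem:JT} with $w_t(m)=m^{-k_t}$ and $M=N$ gives
\begin{equation}\label{eq:det}
\zeta_{<N}(\bk)=\det\bigl(\zeta_{<N}(k_{a_i+1},\ldots,k_{b_j})\bigr)_{1\le i,j\le s},
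\end{equation}
where an entry is read as $1$ if $a_i=b_j$ and as $0$ if $a_i>b_j$.
By Theorem \ref{thm:MSW}, it suffices to prove that, with the same convention,
\begin{equation}\label{eq:det flat}
\zeta^\flat_{<N}(\bk)=\det\bigl(\zeta^\flat_{<N}(k_{a_i+1},\ldots,k_{b_j})\bigr)_{1\le i,j\le s}.
\end{equation}

We stretch the diagram by repeating its $p$-th diagonal $k_p$ times. Put
\[K(p)\coloneqq p+\sum_{q\le p}(k_q-1),\qquad M\coloneqq N+\sum_{q\in\Z}(k_q-1);\]
the sums are finite because almost all $k_q$ are $1$.
As $K(p)-K(p-1)=k_p$, each $t\in\Z$ is uniquely of the form
\[t=K(p-1)+l\qquad(p\in\Z,\ 1\le l\le k_p),\]
and $K(a)<t\le K(b)$ is equivalent to $a<p\le b$. Hence, with $K$ applied componentwise,
$K(\ba)$ and $K(\bb)$ are strictly decreasing, and the $t$-th diagonal of $D(K(\ba),K(\bb))$ is
indexed by $J_p$. Let $d_t\coloneqq t-p$, so that $0\le d_t\le M-N$, and choose the weights
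\[w_t(n+d_t)\coloneqq\begin{cases}
1/(N-n)&\text{if $0<n<N$ and $l=1$},\\
1/n&\text{if $0<n<N$ and $l>1$},\\
0&\text{otherwise}.
\end{cases}\]

Write the $t$-th diagonal of a filling of the stretched diagram as $\bm_t=\bn_p^{(l)}+d_t$.
The fillings of non-zero weight are those with $\bn_p^{(l)}\in[1,N-1]^{J_p}$ for all $p$ and $l$.
Their entries lie in $[1,M-1]$, and their weight is the summand in Definition \ref{def:flat}.
Moreover, $d_{t+1}=d_t+1$ if $l<k_p$, and $d_{t+1}=d_t$ if $l=k_p$.
By \eqref{eq:shift}, the conditions $\bm_t\vartriangleleft\bm_{t+1}$ for semi-standardness are
therefore exactly \eqref{eq:chain}. Thus
\[S_M(K(\ba),K(\bb))=\zeta^\flat_{<N}(\bk).\]
On a single column, $\trianglelefteq$ and $\vartriangleleft$ are $\le$ and $<$, so the same
substitution yields the sum \eqref{eq:flat}:
\[S_M(K(a),K(b))=\zeta^\flat_{<N}(k_{a+1},\ldots,k_b)\qquad(a\le b).\]
For $a>b$ the left-hand side is $0$. Lemma \ref{lem:JT} now gives \eqref{eq:det flat}.
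\end{proof}

\end{document}
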